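\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\SG}{\mathrm{SG}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\title[Quantum Ergodicity on Asymptotically Euclidean Manifolds]{Generic Quantum Ergodicity on Asymptotically Euclidean Manifolds}
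\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the eigenfunctions of elliptic $\SG$-operators of order $(m,m)$ on an asymptotically Euclidean manifold, such as $Q_g=\ang{x}(1+\Delta_g)\ang{x}$. The flow that governs their logarithmic Weyl law has only periodic orbits. We first prove that quantum ergodicity nevertheless holds under two conditions on a classical scattering map. We then show that these conditions hold for a generic metric in every conformal class, provided that a weak non-trapping condition is met. The proof rests on a twist of size $\log\lambda$, which turns the classical motion at energy $\lambda$ into a Markov chain as $\lambda\to\infty$. Finally, we apply the results on $\RR^d$: the Euclidean model operator is completely integrable, but its generic small perturbation is quantum ergodic.
\end{abstract}

\maketitle

\section{Introduction}

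Let $X$ be a connected manifold of dimension $d\ge2$ which, outside a compact set, is identified with $\{x\in\RR^d:|x|>1\}$. We extend $\ang{x}=(1+|x|^2)^{1/2}$ to a smooth positive function on $X$. Let $P$ be a positive, self-adjoint, elliptic $\SG$-classical operator of order $(m,m)$, $m>0$. We write its principal symbol as $(p_\psi^m,p_e^m,p_{\psi e}^m)$ and assume throughout that
\begin{equation}\label{eq:euclid}
 p_e=|x|\ang{\xi},\qquad\text{so that}\quad p_{\psi e}=|x||\xi|.
\end{equation}
The main example is
\[
 Q_g=\ang{x}(1+\Delta_g)\ang{x},\qquad m=2,\quad p_\psi=\ang{x}|\xi|_g .
\]
Here $\Delta_g\geq0$, and the metric $g$ is \emph{asymptotically Euclidean}: $g_{ik}-\delta_{ik}$ is a classical symbol of order $-1$ on the end. Fix any orthonormal basis with $Pu_j=\lambda_j^m u_j$ and $0<\lambda_1\le\lambda_2\le\dots$ This article is about the distribution of $u_j$ as $j\to\infty$.

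On a closed manifold, the Hamiltonian flow governs two refinements of Weyl's law. Duistermaat and Guillemin \cite{DG} improved the remainder when periodic orbits have measure zero. Shnirelman \cite{Sh}, Zelditch \cite{Ze} and Colin de Verdi\`ere \cite{CdV} proved that almost all eigenfunctions equidistribute when the flow is ergodic; see \cite{HMR} for the semiclassical version. This property is called quantum ergodicity. Near an integrable system it typically fails because of KAM tori, as shown by Gomes \cite{Go}; see also Gomes and Hassell \cite{GH}.

In the $\SG$ setting the Weyl law is logarithmic. Its leading term, due to Maniccia and Panarese \cite{MP}, gives
\begin{equation}\label{eq:weyl}
 N(\lambda):=\#\{j:\lambda_j<\lambda\}\sim\frac{|\Sph|^2}{d\,(2\pi)^d}\,\lambda^d\log\lambda .
\end{equation}
Battisti and Coriasco \cite{BC} found the second term. Coriasco and Doll \cite{CD} obtained the remainder $O(\lambda^{d-1}\log\lambda)$, and an analogue of the Duistermaat--Guillemin theorem in terms of the flow of $p_{\psi e}$ on the corner $\Sph\times\Sph$ of the compactified phase space. They also showed that, for $p_{\psi e}=|x||\xi|$, all orbits of this flow are periodic. The corner flow is thus as far from ergodic as possible, and the analogy with closed manifolds suggests that eigenfunctions do not equidistribute.

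We prove that generically they do. The relevant classical object is a scattering map, which we describe next; details are in Section~\ref{sec:flow}. In the coordinates $x=e^r\theta$, $\xi=e^{-r}(\tau\theta+\eta)$, the flow of $p_\psi$ is asymptotic to the geodesic flow of the cylinder $\RR\times\Sph$. The trajectories in $\{p_\psi=1\}$ that come in from infinity, or go out to infinity, with non-zero radial speed are labelled by
\[
 \Sigma=\{(\theta,\eta)\in T^*\Sph:|\eta|<1\}.
\]
The scattering map $S:\D\to\Sigma$ sends the incoming label to the outgoing one. Its domain $\D\subset\Sigma$ is open and has full measure. We write $\Omega\subset\{p_\psi=1\}$ for the union of the trajectories with incoming label in $\D$.

Let $J$ be the angular momentum. For $d=2$ we take $J=\eta\in(-1,1)$ and put $\Sigma'=\Sigma$. For $d\ge3$ we take $J=|\eta|$ and put $\Sigma'=\Sigma\setminus\{\eta=0\}$. The Hamiltonian flow $\rho_\alpha$ of $J$ on $\Sigma'$ is $2\pi$-periodic, and we call its orbits \emph{circles}. Our hypotheses are the following.
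\begin{enumerate}[(H1)]
\item $\{J,J\circ S\}\ne0$ almost everywhere on $\Sigma$.
\item Every bounded measurable function on $\Sigma$ that is invariant under $S$ and under all $\rho_\alpha$ is almost everywhere constant.
\end{enumerate}
We say that $c_j\to c$ \emph{in mean square} if $N(\lambda)^{-1}\sum_{\lambda_j<\lambda}|c_j-c|^2\to0$. This implies convergence along a subsequence of density one.

\begin{theorem}\label{thm:qe}
Assume \textup{(H1)} and \textup{(H2)}.
\begin{enumerate}[(i)]
\item For every $A\in\Op\SG^{0,0}_\cl(X)$ with corner symbol $a_{\psi e}$,
\[
 \ang{Au_j,u_j}\to\frac1{|\Sph|^2}\int_{\Sph\times\Sph}a_{\psi e}(\theta,\omega)\,d\theta\,d\omega
 \quad\text{in mean square.}
\]
\item Let $A$ be a classical pseudodifferential operator of order zero with compactly supported kernel. Suppose that the restriction to $\{p_\psi=1\}$ of its principal symbol $a_\psi$ is supported in $\Omega$. Then
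\[
 (\log\lambda_j)\ang{Au_j,u_j}\to\frac1{|\Sph|^2}\int_{\{p_\psi=1\}}a_\psi\,d\mu
 \quad\text{in mean square,}
\]
where $\mu$ is the Liouville measure, $dx\,d\xi=d\mu\,dp_\psi$.
\end{enumerate}
\end{theorem}

A circle is called \emph{trapped} if it does not meet $\D$. We denote by $\mathcal S(X)$ the Fr\'echet space of real Schwartz functions on $X$.

\begin{theorem}\label{thm:generic}
Let $g_0$ be an asymptotically Euclidean metric on $X$. There is a residual set of $\phi\in\mathcal S(X)$ for which the operator $Q_g$, $g=e^{2\phi}g_0$, satisfies \textup{(H1)}, and also satisfies \textup{(H2)} unless some circle is trapped.
\end{theorem}

\begin{remark}
The absence of trapped circles is much weaker than non-trapping. It is compatible with any topology of $X$ and with stable closed geodesics; see Remark~\ref{rem:trapping}. We neither assume nor prove that any Hamiltonian flow is ergodic.
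\end{remark}

For perturbations of the model operator of \cite{CD}, in its symmetric form, the result is as follows.

\begin{theorem}\label{thm:example}
Let $X=\RR^d$ and $g=e^{2\phi}|dx|^2$, with $\phi$ in the open neighbourhood
\[
 \mathcal U=\{\phi\in\mathcal S(\RR^d):\ \inf\nolimits_x\ang{x}^2\,x\cdot\nabla\phi(x)>-1\}
\]
of zero. For $\phi$ in a residual subset of $\mathcal U$, every orthonormal eigenbasis of $Q_g$ satisfies both conclusions of Theorem~\ref{thm:qe}, with $\Omega=\{p_\psi=1\}$. In particular, along a subsequence of density one,
\[
 (\log\lambda_j)\int\varphi\,|u_j|^2\,dv_g\longrightarrow\frac1{|\Sph|}\int\varphi\,\ang{x}^{-d}\,dv_g
 \qquad\text{for all }\varphi\in C_c(\RR^d).
\]
For $\phi=0$ there is an eigenbasis for which conclusion \textup{(i)} fails.
\end{theorem}

The mechanism is the one that produces the logarithm in \eqref{eq:weyl}. At energy $\lambda$, a trajectory travels from the compact part of $X$ to the region $|x|\approx\lambda$ and back. On the way it turns along its circle by the angle $2J(1-J^2)^{-1/2}\log\lambda+O(1)$. In the limit this twist makes the position on the circle random, and the return map becomes a Markov chain. Over any fixed number of returns the derivatives of the flow grow only like powers of $\log\lambda$, so the symbol calculus remains valid.

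\begin{remark}
The classical part is a version of Chirikov's random phase approximation \cite{Ch}. Finite-time decay of correlations for standard maps with a large coefficient was proved by Blumenthal \cite{Bl} and by Blumenthal, De Simoi and Zhang \cite{BDZ}. In those works the large coefficient is an external parameter; here the energy of a fixed operator supplies it. The quantum part follows the usual proof of quantum ergodicity, with exceptional sets removed as in \cite{ZZ} and long times allowed by polynomial bounds as in \cite{BR}. The jet perturbations of Section~\ref{sec:perturb} are in the spirit of Klingenberg and Takens \cite{KT}.

Gutkin \cite{Gu} gave a billiard that is quantum ergodic but not ergodic. On non-compact manifolds, equidistribution is known for plane waves \cite{DyG} and, given an ergodic flow, for Eisenstein series and pseudo-Laplacians \cite{BZ,St}. We know of no earlier quantum ergodicity theorem for $\SG$-operators.
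\end{remark}

\begin{remark}
We do not treat symbols $p_e$ other than \eqref{eq:euclid}, and we do not improve the remainder estimates of \cite{CD}. We also do not prove that trapped circles can always be removed by a small perturbation.
\end{remark}

Section~\ref{sec:sg} collects what we need from the $\SG$-calculus. Section~\ref{sec:flow} describes the flow at high energy and computes its return map, whose limit is found in Section~\ref{sec:twist}. In Section~\ref{sec:perturb} we perturb the scattering map. Theorems~\ref{thm:qe} and~\ref{thm:generic} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:example} in Section~\ref{sec:example}. An appendix contains a stability lemma for trajectories.

\section{SG-Calculus and Matrix Elements}\label{sec:sg}

A symbol $a$ belongs to $\SG^{s,s'}$ if
\[
 |\partial_x^\alpha\partial_\xi^\beta a|\le C_{\alpha\beta}\ang{\xi}^{s-|\beta|}\ang{x}^{s'-|\alpha|}
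\]
in a fixed finite atlas, made of the end and of relatively compact charts. For classical symbols and their principal parts we refer to \cite{CD}. We define $\Op(a)$ by the Weyl quantization in these charts and a partition of unity, with $\Op(1)=I$. We use the following standard facts; see \cite{NR,Sc}.
\begin{enumerate}[(1)]
\item Operators of order $(0,0)$ are bounded on $L^2$.
\item The order of $\Op(a)\Op(b)-\Op(ab)$ is lower by $(1,1)$ than the sum of the orders of $a$ and $b$. The order of $i[\Op(a),\Op(b)]-\Op(\{a,b\})$ is lower by $(2,2)$.
\item The Hilbert--Schmidt norm of $\Op(a)$ is at most $C\|a\|_{L^2(T^*X)}$.
\end{enumerate}
In (1) and (2), each bound involves finitely many seminorms of the symbols. Our convention is $\{a,b\}=H_ab$, where $H_a$ is the Hamiltonian vector field.

Choose $p\in\SG^{1,1}_\cl$ with principal symbol $(p_\psi,p_e,p_{\psi e})$ and $p\ge c\ang{x}\ang{\xi}$. Then $P-\Op(p^m)$ has order $(m-1,m-1)$. Let $\Phi_t$ be the flow of $H_p$. On $T^*X$ we measure distances and derivatives in the metric $\ang{x}^{-2}|dx|^2+\ang{\xi}^{-2}|d\xi|^2$. In this metric $H_p$ is bounded with all its derivatives.

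From now on $\lambda$ is large and
\[
 L=\log\lambda .
\]
We fix a real function $\chi\in C_c^\infty((1/8,8))$ with $\chi=1$ on $[1/4,4]$.

\begin{definition}
A family of symbols $b=b_\lambda$ is \emph{tame} if it is supported in $\{\lambda/8\le p\le8\lambda\}$ and each of its $\SG^{0,0}$-seminorms is bounded by a power of $L$.
\end{definition}

\begin{lemma}\label{lem:matrix}
Let $\lambda/2\le\lambda_j\le\lambda$ and $\kappa=\min\{m,1\}$.
\begin{enumerate}[(i)]
\item If $b$ is tame, then $\ang{\Op(\{p,b\})u_j,u_j}=O(\lambda^{-1/2})$.
\item If $a\in\SG^{0,0}$, then $\Op(a)u_j=\Op\big(a\,\chi(p/\lambda)\big)u_j+O_{L^2}(\lambda^{-\kappa})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\tilde b=m^{-1}p^{1-m}b$, so that $\{p^m,\tilde b\}=\{p,b\}$. Since $p\asymp\lambda$ on the support, the seminorms of $\tilde b$ in $\SG^{2-m,2-m}$ are $O(\lambda^{-1/2})$. Hence $i[P,\Op(\tilde b)]-\Op(\{p,b\})$ has norm $O(\lambda^{-1/2})$. The diagonal matrix elements of the commutator vanish.

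(ii) Put $e=a(1-\chi(p/\lambda))/(p^m-\lambda_j^m)$. On its support we have $|p^m-\lambda_j^m|\ge c(p+\lambda)^m$, so $\lambda^\kappa e$ is bounded in $\SG^{\kappa-m,\kappa-m}$. Therefore
\[
 \Op(e)(P-\lambda_j^m)=\Op\big(a(1-\chi(p/\lambda))\big)+O_{L^2\to L^2}(\lambda^{-\kappa}).
\]
Now apply both sides to $u_j$.
\end{proof}

\section{The Flow at High Energy}\label{sec:flow}

On the end we use the canonical coordinates $(r,\tau,\theta,\eta)$ of the introduction. In them $|x||\xi|$ equals $p_0:=(\tau^2+|\eta|^2)^{1/2}$. The dilation $\xi\mapsto\xi/\lambda$ conjugates $\Phi_t$ to the flow of
\[
 h_\lambda(x,\xi)=\lambda^{-1}p(x,\lambda\xi).
\]
On the part of the end where $h_\lambda\asymp1$, it takes the metric of Section~\ref{sec:sg} to one equivalent to the product metric in $(r,\tau,\theta,\eta)$. Since $p$ is classical, the following estimates hold, with all derivatives, where the Hamiltonians are comparable to $1$:
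\begin{align}
 p_\psi&=p_0+O(e^{-r}) &&\text{for } r\ge1,\label{eq:a1}\\
 h_\lambda&=p_\psi+O(\ang{x}/\lambda)&&\text{for }\ang{x}\le\lambda^{2/3},\label{eq:a2}\\
 h_\lambda&=q_\lambda+O(e^{-r})&&\text{for } r\ge1.\label{eq:a3}
\end{align}
Here, by \eqref{eq:euclid},
\[
 q_\lambda=\lambda^{-1}|x|\ang{\lambda\xi}=\big(\tau^2+|\eta|^2+e^{2(r-L)}\big)^{1/2}.
\]
So the system is a manifold with a cylindrical end, closed off by a wall at distance $L$.

\subsection{The scattering map}
On $\Sigma$ let $\sigma$ be the symplectic volume and put $v=(1-J^2)^{1/2}$. The map $\rho_{tJ}$ is the geodesic flow of the sphere, which is smooth also at $\eta=0$. The \emph{free trajectories} with label $w\in\Sigma$ are the two trajectories of $p_0$ given by
\[
 r=\pm vt,\qquad \tau=\pm v,\qquad(\theta,\eta)=\rho_{tJ}(w).
\]
Let $\Phi^0_t$ and $\Phi^\psi_t$ be the flows of $p_0$ and $p_\psi$.

\begin{lemma}\label{lem:wave}
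On $\{\pm\tau>0\}$ the limits $W_\pm=\lim_{t\to\pm\infty}\Phi^\psi_{-t}\Phi^0_t$ exist. They are symplectic embeddings that intertwine the two flows. Locally uniformly, and with all derivatives,
\[
 \Phi^\psi_tW_\pm-\Phi^0_t=O(e^{-c|t|})\qquad\text{as }t\to\pm\infty .
\]
For each $\delta>0$, the range of $W_\pm$ contains all points of $\{p_\psi=1\}$ with $\pm\tau\ge\delta$ and $r$ sufficiently large.
\end{lemma}

\begin{proof}
The derivatives of order $k$ of $\Phi^0_t$ are $O(\ang{t}^k)$, and $r$ grows linearly along it as $t\to\pm\infty$. Substitute $z(t)=\Phi^0_t\tilde z(t)$ in Hamilton's equations for $p_\psi$. By \eqref{eq:a1}, the right-hand side of the equation for $\tilde z$ is $O(e^{-c|t|})$ with all derivatives. The flow of this equation from a large time $\pm t_0$ to $\pm\infty$ therefore exists, converges exponentially in $C^\infty$, and is close to the identity. This gives the first three assertions. If we start instead at a point with $r=R$ and $\pm\tau\ge\delta$, the right-hand side is $O_\delta(e^{-R}e^{-c|t|})$. This gives the last one.
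\end{proof}

The images under $W_-$ and $W_+$ of the free trajectories with label $w$ are the \emph{incoming} and the \emph{outgoing} trajectory with label $w$. On their unions we have $d\mu=d\sigma\,dt$. Let $\D$ be the set of labels whose incoming trajectory is also outgoing, and let $Sw$ be the outgoing label. By Lemma~\ref{lem:wave}, $\D$ is open and $S$ is a symplectic embedding.

\begin{lemma}\label{lem:full}
The set $\D$ has full measure in $\Sigma$.
\end{lemma}

\begin{proof}
Fix a compact set $\K\subset\Sigma$ and $\delta>0$, and take $R$ large. The incoming trajectories with labels in $\K$ enter the region $\{r<R\}$, which we take to include the compact part of $X$. This region has finite Liouville measure, so almost all of them leave it again. Those that leave with $\tau\ge\delta$ are outgoing, by Lemma~\ref{lem:wave}. The others cross the set $\{r=R,\ \dot r\ge0,\ \tau<\delta\}$. As $\dot r=\tau+O(e^{-R})$, the flux through this set is $O(\delta)$. Hence $\sigma(\K\setminus\D)=O(\delta)$ for every $\delta$.
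\end{proof}

We put
\[
 \D_0=\{w\in\D:\ J(w)\ne0,\ J(Sw)\ne0\}.
\]
This is again an open set of full measure.

\subsection{The return map}
Let $r_0=\sqrt L$. To a label $w$ we attach the point of $\{h_\lambda=1\}$ with
\[
 r=r_0,\qquad \tau<0,\qquad(\theta,\eta)=\rho_{-r_0J/v}(w).
\]
For large $\lambda$ this is well defined on any compact set of labels, and the flux measure in these labels is $\sigma$. The \emph{trip} with label $w$ at energy $\lambda$ is the trajectory from this point up to its next inward crossing of $\{r=r_0\}$. Undoing the dilation, we regard trips as subsets of $\{p=\lambda\}$. Distinct trips do not overlap. Define
\begin{equation}\label{eq:T}
 T_L=\rho_{\Theta_L(J)}\circ S,\qquad\Theta_L(J)=\frac{2J}{v}(L+\log2v),\qquad\Lambda=\frac2v\circ S .
\end{equation}
The map $T_L$ is defined almost everywhere on $\Sigma$ and preserves $\sigma$.

\begin{proposition}\label{prop:return}
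Fix $n\ge1$ and a compact set $\K\subset\D_0$. The following statements hold for large $\lambda$, uniformly over all $w$ with $T_L^kw\in\K$ for $0\le k<n$.
\begin{enumerate}[(i)]
\item The trajectory with label $w$ makes $n$ consecutive trips. Their labels are $T_L^kw+O(L^{-\infty})$ and their durations are $L\Lambda(T_L^kw)+o(L)$.
\item There is $N$ such that, at points within distance $L^{-N}$ of these trips, each derivative of $\Phi_t$ and of its inverse is bounded by a power of $L$, for all $t\ge0$ up to the end of the $n$-th trip.
\item Let $a\in\SG^{0,0}_\cl$ and $a_\pm(\theta,\eta)=a_{\psi e}(\theta,\eta\pm v\theta)$. Let $\Pi$ denote averaging over circles. The integral of $a$ over the trip with label $w$ is $LG_a(w)+o(L)$, where
\[
 G_a=\Big(\frac{\Pi a_++\Pi a_-}{v}\Big)\circ S .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We construct a broken trajectory with two arcs for each trip.

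The first arc is the part of the incoming trajectory of $p_\psi$ with label $w$ between its two crossings of $\{r=r_0\}$. It lasts a time $O(\sqrt L)$. By Lemma~\ref{lem:wave}, it begins within $O(e^{-cr_0})$ of the point attached to $w$, and it ends within $O(e^{-cr_0})$ of the outgoing free trajectory with label $Sw$. By the same lemma, the linearized flow between any two of its points is $O(L)$.

The second arc is the trajectory of $q_\lambda$ at energy $1$ that starts at $r=r_0$ with $\tau>0$ and $(\theta,\eta)=\rho_{r_0J/v}(Sw)$. Here and below $J$ and $v$ are evaluated at $Sw$. The flow of $q_\lambda$ is explicit. At energy $E$, put $v_E=(E^2-J^2)^{1/2}$ and let $s$ be the time elapsed since the turning point. Then
\begin{equation}\label{eq:wall}
 e^{r-L}=\frac{v_E}{\cosh(v_Es/E)},\qquad\tau=-v_E\tanh(v_Es/E),
\end{equation}
while $(\theta,\eta)$ moves along its circle with speed $J/E$. The change of variables $(s,E,\theta,\eta)\mapsto(r,\tau,\theta,\eta)$ has derivative $O(\ang{s})$ and Jacobian $\pm1$. So the linearized flow between any two points of the arc is bounded by a power of $L$.

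By \eqref{eq:wall}, the second arc returns to $r=r_0$ after the time
\[
 \Delta=\frac2v(L-r_0+\log2v)+O(L^{-\infty}).
\]
It arrives at the point with label $\rho_{2r_0J/v+J\Delta}(Sw)=T_Lw+O(L^{-\infty})$.

Repeat the construction with $T_Lw,\dots,T_L^{n-1}w$. This yields $2n$ arcs with jumps of size $O(L^{-\infty})$. By \eqref{eq:a2} and \eqref{eq:a3}, their vector fields differ from that of $h_\lambda$ by $O(L^{-\infty})$ in $C^1$. Lemma~\ref{lem:stab} shows that the true trajectory stays $O(L^{-\infty})$-close to the broken one. All crossings of $\{r=r_0\}$ are uniformly transversal, so (i) follows. The same lemma, applied from any point of the broken trajectory, gives (ii).

For (iii), discard the first arc and the times $|s|\le\sqrt L$ on the second. This changes the integral by $O(\sqrt L)$. On the two remaining pieces $r$ and $L-r$ tend to infinity and $\tau=\pm v+o(1)$. Hence $a=a_\pm(\theta,\eta)+o(1)$ there. Each piece lasts $L/v+o(L)$, and during this time $(\theta,\eta)$ runs around its circle with constant speed $J\neq0$.
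\end{proof}

The surface measure on each hemisphere $\{\eta\pm v\theta\}$ of $\Sph$ is $d\eta/v$. Consequently
\begin{equation}\label{eq:means}
 \int_\Sigma G_a\,d\sigma=\int_{\Sph\times\Sph}a_{\psi e},\qquad\int_\Sigma\Lambda\,d\sigma=|\Sph|^2 .
\end{equation}

\section{The Limit of Large Twist}\label{sec:twist}

Define a contraction $M$ of $L^2(\Sigma,\sigma)$ by
\[
 MG=(\Pi G)\circ S .
\]
It is the transition operator of the Markov chain that applies $S$ and then moves to a uniformly distributed point of the same circle.

\begin{proposition}\label{prop:markov}
Assume \textup{(H1)}. For every $G\in L^2(\Sigma)$ and $n\ge0$, the functions $G\circ T_L^n$ converge weakly in $L^2(\Sigma)$ to $M^nG$ as $L\to\infty$.
\end{proposition}

\begin{proof}
For $n\ge1$ we have
\[
 G\circ T_L^n=(MG)\circ T_L^{n-1}+(G-\Pi G)\circ T_L^n .
\]
By induction it suffices to prove that $\int F\cdot G\circ T_L^n\,d\sigma\to0$ when $\Pi G=0$. By density we may take $F,G\in C_c^\infty(\Sigma')$, with $G\circ\rho_\alpha=e^{i\ell\alpha}G$ for an integer $\ell\ne0$.

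Write $w_k=T_L^kw$ and $\beta_k=\Theta_L(J(Sw_k))$, so that $w_{k+1}=\rho_{\beta_k}(Sw_k)$. Let $\zeta$ be a smooth function with values in $[0,1]$ and compact support in the open set $\{w\in\D_0:\{J,J\circ S\}\ne0\}$. By (H1) we can make $\|1-\zeta\|_{L^1}$ as small as we like. Since $T_L$ preserves $\sigma$, inserting the factor $\prod_{k<n}\zeta(w_k)$ changes the integral by $O(n\|1-\zeta\|_{L^1})$. It therefore suffices to show that
\begin{equation}\label{eq:osc}
 \int_\Sigma F(w)\,G(Sw_{n-1})\prod_{k<n}\zeta(w_k)\;e^{i\ell\beta_{n-1}}\,d\sigma(w)=O(L^{-1}).
\end{equation}

A dot now denotes differentiation in $w$ along $H_J$. We claim that on the support of the amplitude, for $0\le k<n$,
\begin{equation}\label{eq:cone}
 \dot w_k=\mu_k\big(H_J(w_k)+O(L^{-1})\big),\qquad|\mu_k|\asymp L^k,\qquad\ddot w_k=O(L^{2k}).
\end{equation}
This is clear for $k=0$; assume it for some $k$. On compact sets $\Theta_L'=2Lv^{-3}+O(1)$ and $\Theta_L''=O(L)$. Hence
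\[
 \dot\beta_k=\Theta_L'\,\mu_k\big(\{J,J\circ S\}(w_k)+O(L^{-1})\big),
\]
and so
\begin{equation}\label{eq:beta}
 |\dot\beta_k|\asymp L^{k+1},\qquad\ddot\beta_k=O(L^{2k+1}).
\end{equation}
The map $(\alpha,w)\mapsto\rho_\alpha(w)$ is periodic in $\alpha$, so its derivatives are bounded uniformly in $\alpha$. It follows that $\dot w_{k+1}=\dot\beta_kH_J(w_{k+1})+O(L^k)$ and $\ddot w_{k+1}=O(L^{2k+2})$. This is \eqref{eq:cone} for $k+1$, with $\mu_{k+1}=\dot\beta_k$.

By \eqref{eq:cone}, the derivative of the amplitude in \eqref{eq:osc} is $O(L^{n-1})$. By \eqref{eq:beta}, the phase satisfies $|\dot\beta_{n-1}|\asymp L^n$ and $\ddot\beta_{n-1}=O(L^{2n-1})$. One integration by parts along the divergence-free field $H_J$ gives \eqref{eq:osc}.
\end{proof}

\begin{corollary}\label{cor:lln}
Assume \textup{(H1)} and \textup{(H2)}. If $G\in L^1(\Sigma)$ has integral zero, then
\[
 \lim_{n\to\infty}\limsup_{L\to\infty}\Big\|\frac1n\sum_{k<n}G\circ T_L^k\Big\|_{L^1}=0 .
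\]
\end{corollary}

\begin{proof}
By density we may assume that $G$ is real and belongs to $L^2$. By Proposition~\ref{prop:markov}, the square of the $L^2$-norm of the average tends, as $L\to\infty$, to
\[
 n^{-2}\sum_{k,k'<n}\ang{M^{|k-k'|}G,G}.
\]
If $MF=F$, then $\|\Pi F\|=\|F\|$. Thus $\Pi F=F$ and $F\circ S=F$, and $F$ is constant by (H2). The mean ergodic theorem for the contraction $M$ now shows that the double sum tends to zero as $n\to\infty$.
\end{proof}

\section{Perturbations of the Scattering Map}\label{sec:perturb}

In this section $g=e^{2\phi}g_0$, so that $p_\psi=e^{-\phi}\ang{x}|\xi|_{g_0}$. The trajectories in $\{p_\psi=1\}$ project to the unit speed geodesics of $\ang{x}^{-2}g$. We write $S_\phi$ and $\D_\phi$ for the scattering map and its domain. By the proof of Lemma~\ref{lem:wave}, the set $\{(\phi,w):w\in\D_\phi\}$ is open, and $S_\phi$ depends continuously on $\phi$ in $C^\infty_{\mathrm{loc}}$. The dependence is smooth when $\phi$ varies by a finite-dimensional space of compactly supported functions.

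Put $K=K_\phi=J\circ S_\phi$. Let $\OO_\phi$ be the set of $w\in\D_\phi\cap\Sigma'$ such that $S_\phi w\in\Sigma'$ and the covectors
\begin{equation}\label{eq:brackets}
 d(H_J^kK)(w),\qquad1\le k\le2d-1,
\end{equation}
span $T_w^*\Sigma$. This condition is open in $(\phi,w)$.

\begin{lemma}\label{lem:bracket}
If $\OO_\phi$ has full measure, then \textup{(H1)} holds. Every function as in \textup{(H2)} is almost everywhere constant on each component of $\OO_\phi$.
\end{lemma}

\begin{proof}
A smooth function vanishes to infinite order at almost all of its zeros. At a point of $\OO_\phi$ the function $H_JK$ does not vanish to infinite order. This proves (H1).

Let $u$ be invariant under $S_\phi$ and all $\rho_\alpha$. Then $H_Ju=0$ in the sense of distributions. Since $S_\phi$ is symplectic, also $H_Ku=0$. Taking commutators, we see that $u$ is annihilated by the Hamiltonian vector fields of all the functions $H_J^kK$. On $\OO_\phi$ these span the tangent space, so $du=0$ there.
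\end{proof}

\begin{lemma}\label{lem:submersion}
Let $w\in\D_\phi\cap\Sigma'$. There is a finite-dimensional space $V\subset C_c^\infty(X)$ with the following properties.
\begin{enumerate}[(i)]
\item The map $V\ni\varphi\mapsto S_{\phi+\varphi}(w)$ is a submersion at $0$.
\item If $S_\phi w\in\Sigma'$, then the map that sends $\varphi\in V$ to the tuple \eqref{eq:brackets} for $K_{\phi+\varphi}$ is a submersion at $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma_w$ be the geodesic with incoming label $w$, and put $I\varphi(w)=\int\varphi(\gamma_w(t))\,dt$. The variation of $p_\psi$ is $-\varphi p_\psi$. Duhamel's formula for the flow then gives the first variations
\begin{equation}\label{eq:var}
 \delta S=-DS\cdot H_{I\varphi},\qquad\delta K=H_K(I\varphi).
\end{equation}

The geodesic $\gamma_w$ leaves every compact set in both directions. Its self-intersections are therefore transversal, and finite in number in each compact set. Choose an open time interval $\mathcal I$ on which $\gamma_w$ is embedded and passes through points that it visits at no other time. Take Fermi coordinates $(t,y)\in\mathcal I\times\RR^{d-1}$ along this piece. For $w'$ near $w$, the geodesic $\gamma_{w'}$ is there a graph $y=y(t;w')$. Let $Y_t:T_w\Sigma\to\RR^{d-1}$ be the differential of $y(t;\cdot)$ at $w$. For $\nu\ne0$, the function $t\mapsto Y_t\nu$ is a non-trivial normal Jacobi field, so its zeros are isolated.

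Let $\varphi$ be supported near this piece and equal to $F_t(y)$ for small $y$. Here $F_t$ is a homogeneous polynomial of degree $l\ge1$, smooth and compactly supported in $t\in\mathcal I$. Then $I\varphi$ vanishes to order $l$ at $w$, and its Taylor term of degree $l$ is
\[
 \nu\mapsto\int F_t(Y_t\nu)\,dt .
\]
For $l=1$, these covectors have no common non-zero null vector, so they fill $T_w^*\Sigma$. Together with \eqref{eq:var}, this proves (i).

For (ii), note that $H_J(w)$ and $H_K(w)$ are non-zero. Shrink $\mathcal I$ so that $y_J=Y_tH_J(w)$ and $y_K=Y_tH_K(w)$ do not vanish on it, and take $l=k+2$. By \eqref{eq:var}, the variation of $d(H_J^{k'}K)(w)$ is zero for $k'<k$. For $k'=k$ it is the covector
\[
 \nu\mapsto\int\big(\partial_{y_J}^k\partial_{y_K}F_t\big)(Y_t\nu)\,dt .
\]
The operator $\partial_{y_J}^k\partial_{y_K}$ maps the homogeneous polynomials of degree $k+2$ onto the linear forms, because its adjoint is multiplication by a non-zero polynomial. It has a right inverse that is smooth in $t$. By the case $l=1$, the last covector can therefore be prescribed arbitrarily. The differential in (ii) is thus block triangular with surjective diagonal blocks.
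\end{proof}

\section{Proof of the Main Theorems}\label{sec:proofs}

Both parts of Theorem~\ref{thm:qe} will follow from the next statement.

\begin{proposition}\label{prop:variance}
Assume \textup{(H1)} and \textup{(H2)}. Let $a_\lambda$ be a tame and uniformly bounded family, and let $G\in L^1(\Sigma)$ be continuous on $\D_0$. Suppose that the integral of $a_\lambda$ over the trip with label $w$ at energy $E\lambda$ is
\[
 L\chi(E)G(w)+o(L),
\]
uniformly for $E\in[1/8,8]$ and for $w$ in compact subsets of $\D_0$. Put $\bar a=|\Sph|^{-2}\int G\,d\sigma$. Then
\[
 \sum_{\lambda/2\le\lambda_j\le\lambda}\big|\ang{\Op(a_\lambda)u_j,u_j}-\bar a\big|^2=o(\lambda^dL).
\]
\end{proposition}

\begin{proof}
Replace $a_\lambda$ by $a_\lambda-\bar a\chi(p/\lambda)$ and $G$ by $G-\bar a\Lambda$. By Lemma~\ref{lem:matrix}(ii) and \eqref{eq:means}, this reduces the claim to the case $\int G\,d\sigma=0$. Let $\bar\Lambda\ge2$ be the mean value of $\Lambda$ on $\Sigma$, and fix $\ep\in(0,1)$. The constants $C$ below do not depend on $\ep$.

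\emph{Step 1: good labels.} Given $n$ and a compact set $\K\subset\D_0$, call $w$ \emph{good} if $T_L^kw\in\K$ for $0\le k\le n\bar\Lambda+2$ and
\[
 \Lambda(w)\le\ep n,\qquad\Big|\sum_{k<n}G(T_L^kw)\Big|\le\ep n,\qquad\Big|\sum_{k<n}\Lambda(T_L^kw)-n\bar\Lambda\Big|\le\ep n .
\]
Apply Corollary~\ref{cor:lln} to $G$ and $\Lambda-\bar\Lambda$, and recall that $T_L$ preserves $\sigma$ and that $\Lambda\in L^1$. Choosing first $n$ and then $\K$, we arrange that for all large $L$ the integral of $\Lambda$ over the labels that are not good is less than $\ep$.

\emph{Step 2: time averages.} Let $Z=\{\lambda/8\le p\le8\lambda\}$. Let $Z'\subset Z$ be the union, over $E\in[1/8,8]$, of the trips at energy $E\lambda$ whose labels are good for the parameter $\log(E\lambda)$. At energy $E\lambda$ the flux measure is $(E\lambda)^{d-1}\sigma$. Proposition~\ref{prop:return}(i) and \eqref{eq:means} therefore give
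\[
 \vol Z'\ge\big(|\Sph|^2-\ep-o(1)\big)\,\lambda^dL\int_{1/8}^8E^{d-1}\,dE .
\]
On the other hand, \eqref{eq:a2} and \eqref{eq:a3} give
\[
 \vol Z=|\Sph|^2\lambda^dL\int_{1/8}^8E^{d-1}\,dE+O(\lambda^d).
\]
Hence $\vol(Z\setminus Z')\le C\ep\lambda^dL$ for large $\lambda$.

Put $T=n\bar\Lambda L$, and let $z\in Z'$ lie on the trip with good label $w$. The orbit segment $\{\Phi_tz:0\le t\le T\}$ is covered by at most $n\bar\Lambda+2$ trips, since $\Lambda\ge2$. It differs from the first $n$ trips of $w$ by pieces of total duration at most $3\ep nL+o(L)$. The integral of $a_\lambda$ over those $n$ trips is at most $C\ep nL+o(L)$ in absolute value. So
\[
 \Big|\frac1T\int_0^Ta_\lambda(\Phi_tz)\,dt\Big|\le C\ep\qquad\text{on }Z' .
\]
For a function $c$ write $[c]=T^{-1}\int_0^Tc\circ\Phi_{-t}\,dt$. The average in the last display is $[a_\lambda]\circ\Phi_T$. It is supported in $Z$ and bounded, and $\Phi_T$ preserves volume. Thus
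\begin{equation}\label{eq:l2}
 \|[a_\lambda]\|_{L^2}^2\le C\ep\lambda^dL .
\end{equation}

\emph{Step 3: a commutator.} Let $N$ be given by Proposition~\ref{prop:return}(ii). Choose $\zeta_\lambda$ with values in $[0,1]$, equal to $1$ on $Z'$, supported within distance $L^{-N}$ of $Z'$, and with derivatives of order $k$ of size $O(L^{Nk})$. Put $c=\zeta_\lambda a_\lambda$. By Proposition~\ref{prop:return}(ii), the symbols $c\circ\Phi_{-t}$ are tame, uniformly for $0\le t\le T$. Hence
\begin{equation}\label{eq:cobound}
 b=\int_0^T\Big(1-\frac tT\Big)\,c\circ\Phi_{-t}\,dt
 \quad\text{is tame, and}\quad\{p,b\}=c-[c].
\end{equation}
The difference $a_\lambda-c$ is bounded and supported in $Z\setminus Z'$. With \eqref{eq:l2} we obtain
\[
 \|a_\lambda-\{p,b\}\|_{L^2}\le2\|a_\lambda-c\|_{L^2}+\|[a_\lambda]\|_{L^2}\le C(\ep\lambda^dL)^{1/2}.
\]
The Hilbert--Schmidt bound yields
\[
 \sum_j\big|\ang{\Op(a_\lambda-\{p,b\})u_j,u_j}\big|^2\le C\ep\lambda^dL .
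\]
By Lemma~\ref{lem:matrix}(i) and \eqref{eq:weyl}, the contribution of $\{p,b\}$ to the sum over $\lambda/2\le\lambda_j\le\lambda$ is $O(\lambda^{d-1}L)$. As $\ep$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qe}]
By \eqref{eq:weyl} and a dyadic summation, it suffices to show that the sum of squares over $\lambda/2\le\lambda_j\le\lambda$ is $o(\lambda^dL)$. Write $A=\Op(a)+R$ with $R$ regularizing. The term $Ru_j=\lambda_j^{-m}RPu_j$ is negligible. By Lemma~\ref{lem:matrix}(ii) we may then replace $A$ by $\Op(a\chi(p/\lambda))$.

(i) The family $a\chi(p/\lambda)$ is tame and bounded. By Proposition~\ref{prop:return}(iii), it satisfies the hypothesis of Proposition~\ref{prop:variance} with $G=G_a$. The limit is given by \eqref{eq:means}.

(ii) Up to an operator of norm $O(\lambda^{-1})$, we may replace $a\chi(p/\lambda)$ by $c=a_\psi\chi(p/\lambda)$. The family $Lc$ is not bounded, so we first spread it along the end. Put
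\[
 a_\lambda=2\int_0^{L/2}c\circ\Phi_{-t}\,dt .
\]

On each energy level, the rescaled support of $c$ lies within $O(\lambda^{-1})$ of a fixed compact subset of $\Omega$. The trajectories of $p_\psi$ starting in that subset are outgoing, and they stay in $\{r\le L/2+C\}$ for $0\le t\le L/2$. Lemma~\ref{lem:wave}, \eqref{eq:a2} and Lemma~\ref{lem:stab} now have two consequences. First, $c\circ\Phi_{-t}$ is tame, uniformly for $0\le t\le L/2$. Second, a trajectory that meets $\supp c$ reaches the end within a bounded time, and then moves outwards until time $L/2$.

It follows that $a_\lambda$ is tame and uniformly bounded. As in \eqref{eq:cobound}, $Lc-a_\lambda=\{p,b\}$ with $b$ tame. So by Lemma~\ref{lem:matrix}(i),
\[
 L\ang{Au_j,u_j}=\ang{\Op(a_\lambda)u_j,u_j}+o(1).
\]

Consider a trip with label $w$ in a compact subset of $\D_0$. It lasts at least $2L-o(L)$, and it can meet $\supp c$ only during an initial time $O(\sqrt L)$. During the time $L/2$ before the trip starts, the trajectory does not meet $\supp c$, since otherwise it would be moving outwards at the start of the trip. The integral of $a_\lambda$ over the trip is therefore $L$ times the integral of $c$. This equals $L\chi(E)G(w)+o(L)$, where $G(w)$ is the integral of $a_\psi$ over the trajectory of $p_\psi$ with incoming label $w$.

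The function $G$ is continuous, has compact support in $\D$, and satisfies $\int G\,d\sigma=\int a_\psi\,d\mu$. Since $\log\lambda_j=L+O(1)$, Proposition~\ref{prop:variance} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Fix a countable dense set $\mathcal Q\subset\Sigma'$, and a countable family of closed coordinate balls whose interiors form a base of $\Sigma'$. Fix also a countable family of smooth compact arcs in $\Sigma'$, such that any two points of $\mathcal Q$ in a connected open set are joined, inside that set, by a finite chain of these arcs. For a compact set $C\subset\Sigma'$, the set $\mathcal U_C=\{\phi:C\subset\D_\phi\}$ is open.

By compactness, the space $V$ of Lemma~\ref{lem:submersion} can be chosen so that the maps there are submersions for all $w\in C$ and all small $\varphi\in V$. For the second map this requires $S_\phi(C)\subset\Sigma'$. We also note that the $(2d-1)$-tuples that fail to span a space of dimension $2d-2$ form a finite union of submanifolds of codimension at least two.

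Let $C$ be one of the arcs. We claim that the open set $\{\phi:C\subset\OO_\phi\}$ is dense in $\mathcal U_C$. If $d\ge3$, the zero section of $\Sigma$ has codimension at least two. So by Lemma~\ref{lem:submersion}(i) and Sard's theorem, an arbitrarily small perturbation achieves $S_\phi(C)\subset\Sigma'$. For $d=2$ this is automatic. By Lemma~\ref{lem:submersion}(ii) and Sard's theorem, a further small perturbation achieves $C\subset\OO_\phi$.

Let $C$ be one of the balls and let $n\ge1$. We claim that the open set $\{\phi\in\mathcal U_C:\sigma(C\setminus\OO_\phi)<1/n\}$ is dense in $\mathcal U_C$. Given $\phi\in\mathcal U_C$, choose a compact set $C'\subset C$ with $S_\phi(C')\subset\Sigma'$ and $\sigma(C\setminus C')<1/n$. By Lemma~\ref{lem:submersion}(ii) and Fubini's theorem, $C'\setminus\OO_{\phi+\varphi}$ is a null set for almost every small $\varphi\in V$.

In each case, the part of $\mathcal U_C$ outside the dense open subset is nowhere dense in $\mathcal S(X)$. Remove these countably many sets, and let $\phi$ belong to the remaining residual set. Then $\OO_\phi$ has full measure in $\D_\phi$, and hence in $\Sigma$ by Lemma~\ref{lem:full}. So (H1) holds by Lemma~\ref{lem:bracket}.

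Moreover, every arc of the family that lies in $\D_\phi$ lies in $\OO_\phi$. Each component of $\D_\phi\cap\Sigma'$ therefore contains exactly one component of $\OO_\phi$. By Lemma~\ref{lem:bracket}, an invariant function $u$ is almost everywhere constant on each component of $\D_\phi\cap\Sigma'$. If no circle is trapped, the open sets $\rho_\alpha(\D_\phi\cap\Sigma')$ cover $\Sigma'$. Then $u$ is locally constant on the connected manifold $\Sigma'$, up to a null set. This proves (H2).
\end{proof}

\section{An Example: Perturbations of the Model Operator}\label{sec:example}

Let $X=\RR^d$ and $g=e^{2\phi}|dx|^2$. On $\{p_\psi=1\}$, Hamilton's equations give, for $\tau=x\cdot\xi$,
\begin{equation}\label{eq:escape}
 \dot\tau=\ang{x}^{-2}+x\cdot\nabla\phi,\qquad
 \frac d{dt}|x|^2=2e^{-2\phi}\ang{x}^2\tau,\qquad
 \frac d{dt}(x\wedge\xi)=x\wedge\nabla\phi .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
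For $\phi\in\mathcal U$ we have $\dot\tau>0$. If $\tau\le0$ for all $t\geq0$, then $|x|$ would stay bounded and $\dot\tau$ would be bounded below, which is a contradiction. So eventually $\tau\ge\delta>0$ and $|x|\to\infty$. By Lemma~\ref{lem:wave}, the trajectory is outgoing. In the same way it is incoming. Thus $\D=\Sigma$ and $\Omega=\{p_\psi=1\}$, and no circle is trapped. Theorems~\ref{thm:generic} and~\ref{thm:qe} give the first assertion.

For $\varphi\in C_c^\infty(\RR^d)$ we have
\[
 \int_{\{p_\psi=1\}}\varphi\,d\mu=d\int\varphi(x)\vol\{\xi:p_\psi\le1\}\,dx=|\Sph|\int\varphi\,\ang{x}^{-d}\,dv_g .
\]
Apply Theorem~\ref{thm:qe}(ii) to multiplication by a countable dense family of such functions. The usual diagonal argument produces one subsequence of density one that works for all of them. Since the measures $|u_j|^2dv_g$ are positive, the convergence extends to $C_c(\RR^d)$.

For $\phi=0$, choose each $u_j$ as the product of a radial function and a spherical harmonic. Then $u_j$ is an eigenvector of $A=\Delta_{\Sph}Q_g^{-1}\in\Op\SG^{0,0}_\cl$, so that $\ang{A^2u_j,u_j}=\ang{Au_j,u_j}^2$. If (i) held for both $A$ and $A^2$, the mean of $a_{\psi e}^2$ would be the square of the mean of $a_{\psi e}$. This is impossible, because $a_{\psi e}=|\theta\wedge\omega|^2$ is not constant.
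\end{proof}

\begin{remark}\label{rem:trapping}
Change the topology of $\RR^d$, the metric and the weight $\ang{x}$ in any way inside a ball $B$ of radius $\ep$ centred at a point with $|x|=1/2$. If $\ep$ is small, then no circle is trapped for any $\phi$ near zero in $\mathcal S(X)$.

Indeed, in the unmodified model a circle consists of the rotations of one trajectory in a plane through the origin. By \eqref{eq:escape}, that trajectory spends a time $O(\sqrt\ep)$ in the shell $\{||x|-1/2|\le2\ep\}$. So one of its rotations keeps a distance $\ep$ from $B$. By compactness, every circle with $|J|\le0.9$ still meets $\D$ when $\phi$ is small.

Outside $B$, \eqref{eq:escape} also gives $|\frac d{dt}(x\wedge\xi)|\le\delta\dot\tau$, where $\delta\to0$ as $\phi\to0$. An incoming trajectory with $|J|>0.9$ thus keeps $|x\wedge\xi|>0.8$. Since $|x\wedge\xi|\le e^\phi|x|/\ang{x}$, it stays in $\{|x|>1\}$, and it is outgoing as in the proof above.

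Consequently every $X$ carries metrics for which $Q_g$ satisfies Theorem~\ref{thm:qe}, and these metrics can be taken arbitrarily close to any given one on $B$.
\end{remark}

\appendix
\section{Stability of Broken Trajectories}

Distances and derivatives are measured as in Section~\ref{sec:sg}.

\begin{lemma}\label{lem:stab}
Given $n$ and $N_0$, there is $N$ such that the following holds for all large $L$ and all $\ep\le L^{-N}$. Let $z^0:[0,T]\to T^*X$, with $T\le L^{N_0}$, consist of at most $n$ arcs, with jumps of size at most $\ep$ between them. Suppose that each arc is an integral curve of a vector field such that
\begin{enumerate}[(a)]
\item along the arc, its $1$-jet differs from that of $H_p$ by at most $\ep$;
\item its linearized flow between any two points of the arc, in either direction, has norm at most $L^{N_0}$.
\end{enumerate}
If $z$ is within distance $\ep$ of $z^0(0)$, then $\Phi_tz$ is within distance $\ep L^{N/2}$ of $z^0(t)$ for $0\le t\le T$. The derivatives of order $k$ of $\Phi_t$ at $z$, and of $\Phi_{-t}$ at $\Phi_tz$, are $O(L^{N_k})$, where $N_k$ depends only on $k$, $n$ and $N_0$.
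\end{lemma}

\begin{proof}
We may assume $T\geq1$, as otherwise Gronwall's inequality suffices. Work in charts of unit size along $z^0$. In these charts $H_p$ has bounded derivatives. The deviation $y(t)$ of $\Phi_tz$ from $z^0(t)$ satisfies
\[
 \dot y=A(t)y+O(\ep+|y|^2),
\]
with at most $n$ jumps of size $O(\ep)$. By (b), the propagator of $\dot y=A(t)y$ between any two times is bounded by $B=(CL^{N_0})^n$. Duhamel's formula gives
\[
 |y(t)|\le CBT\Big(\ep+\sup_{s\le t}|y(s)|^2\Big).
\]
If $N$ is large, then $B^2T^2\ep$ is small, and a continuity argument yields $|y|\le2CBT\ep$.

The linearization of $H_p$ along $\Phi_tz$ thus has the coefficient $A(t)+O(BT\ep)$. By Duhamel's formula again, its propagator is at most $2B$ in either direction. Each higher derivative of the flow solves this linear equation, with a right-hand side that is a polynomial in the lower derivatives with bounded coefficients. The bounds follow by induction on the order.
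\end{proof}

\end{document}
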